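\documentclass[10pt,aps,pra,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb,amsthm,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A passive CPHASE gate from a single cross-Kerr site}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Passive controlled-phase (CPHASE) gates for identical travelling photons are known to approach unit fidelity $F$ as the number $N$ of cross-Kerr sites grows, with an error that falls as a power of $N$. We prove that one site is enough. A single site of any nonzero strength, inside a static linear network with $M$ modes per photon, gives $1-F=O(e^{-\sqrt M/13})$ for two identical photons of a suitable shape. For Gaussian photons we prove that the error can fall exponentially in $N$, as $(3-2\sqrt2)^N$, so that four sites suffice for $F>99.9\%$.
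\end{abstract}

\maketitle

The simplest two-photon gate to operate would be a fixed device that two identical photons cross together, with no control pulses or measurements. The cross-Kerr effect is the traditional candidate~\cite{Milburn,Chuang}. Shapiro~\cite{Shapiro} and Gea-Banacloche~\cite{GB} found, however, that multimode effects spoil the gate in the media they studied. Xu, Rephaeli and Fan~\cite{Xu} showed that a localized scatterer cannot impart a conditional phase without also mixing the photon frequencies.

Brod and Combes~\cite{BC} overcame this by sending the photons in opposite directions through $N$ cross-Kerr sites. For Gaussian photons they found numerically that $1-F\approx0.537N^{-1.61}$. This gives $F>99\%$ with 12 sites and, by extrapolation, $99.9\%$ with about 50. A long chain suppresses frequency mixing because it is nearly translation invariant~\cite{BCG}, and many sites have since been regarded as the price of an accurate passive gate~\cite{Schrinski,Duda}.

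We show that this price can be avoided. With \emph{one} cross-Kerr site and $O(\log^2(1/\epsilon))$ linear cavities, the infidelity of Ref.~\cite{BC} can be made smaller than any $\epsilon>0$ (Theorem~\ref{thm1}). The site does mix frequencies, but the input pair is nearly an eigenstate of the mixing, with eigenvalue $-1$. This construction prescribes the wave packet. If the photons must be Gaussian, we show that $O(\log(1/\epsilon))$ sites suffice (Theorem~\ref{thm2}), compared with about $\epsilon^{-0.62}$ in Ref.~\cite{BC}. All of our bounds are analytical.

Later passive arrays have simplified the emitters~\cite{Konyk,Schrinski,Levy}, but we know of none for which convergence faster than a power of $N$ has been reported. The work closest to Theorem~\ref{thm1} is that of Tian and Chen~\cite{Tian}. They dress one two-level emitter with linear cavities and match the input to its time-reversed emission, an idea we also use. Their numerical optimization reaches an overlap of $0.991$ with four cavities and leaves open whether unit fidelity can be approached. Other single-site gates use time-dependent elements~\cite{DuanKimble,Heuck,Pettersson}, photons of very different durations~\cite{Johne}, or a coupling quadratic in the field~\cite{Alushi}. We need none of these. Adding cavities and reshaping the photons were both suggested as future directions in Ref.~\cite{BC}.

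Our model has two unidirectional waveguides, or rails, $a$ and $b$. Each carries either vacuum or one photon in the wave packet $\xi(\omega)$, and the gate should flip the sign of $\ket{1_\xi}_a\ket{1_\xi}_b$ only. Each rail is coupled to its own finite network of two-level atoms and linear cavities, with input-output parameters
\begin{equation}\label{eq:LH}
L=\ell^\dagger c,\qquad H=c^\dagger\Omega\,c .
\end{equation}
Here $c$ is the vector of lowering operators, $\ell$ is a constant vector and $\Omega$ is a constant Hermitian matrix. Each network contains $N$ atoms, and the two networks interact only through
\begin{equation}\label{eq:kerr}
H_{\rm int}=\chi\sum_{j=1}^N n_{A_j}n_{B_j},
\end{equation}
where $n_{A_j}$ and $n_{B_j}$ project on the excited states of the $j$th atoms. Each pair of atoms is one site of the kind used in Ref.~\cite{BC}. For $\chi=\infty$ it is a V-type three-level atom.

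A network is described by its transmission $\tau(\omega)$, with $|\tau|=1$, and by the responses $u_j(\omega)$ of its atoms. A photon $\xi$ excites atom $j$ at time $t$ with amplitude $\int u_j\xi e^{-i\omega t}d\omega$. We write $v_j$ for the responses on rail $b$. The two-photon S-matrix is $(\tau_a\otimes\tau_b)S$, where $S$ conserves $E=\omega_a+\omega_b$. At fixed $E$ it acts on functions of $\omega=\omega_a$ as (Appendix~\ref{app:S})
\begin{align}
S(E)&=1-2\pi i\sum_{j,k}\ket{f_{j,E}}[D(E)^{-1}]_{jk}\bra{f_{k,E}},\label{eq:S}\\
f_{j,E}(\omega)&=u_j^*(\omega)v_j^*(E-\omega),\qquad D=\chi^{-1}-G,\notag\\
G_{jk}(E)&=\int\frac{\braket{f_{j,E'}|f_{k,E'}}}{E-E'+i0}\,dE'.\notag
\end{align}

We use the figure of merit of Ref.~\cite{BC}: the average gate fidelity, with the single-photon deformation $\tau$ discounted. For $\psi=\xi\otimes\xi$ and $\mathcal F=\braket{\psi|S|\psi}$, it equals $F=(6-3\re\mathcal F+|\mathcal F|^2)/10$~\cite{BC}. Since $|\mathcal F+1|^2\ge0$,
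\begin{equation}\label{eq:err}
1-F\le\mathcal E:=\tfrac12(1+\re\mathcal F)=\tfrac14\|S\psi+\psi\|^2 .
\end{equation}
For the single site we will also remove the deformation physically.

\textit{Single-site gate fidelities.} Let $N=1$ and $\rho(E)=\|f_E\|^2$, so that $\im D=\pi\rho$. By Eq.~\eqref{eq:S}, $S(E)$ multiplies $f_E$ by $D^*/D$ and leaves its orthogonal complement unchanged. Split $\psi_E(\omega)=\xi(\omega)\xi(E-\omega)$ into parts parallel and orthogonal to $f_E$. Then
\begin{equation}\label{eq:split}
\mathcal E=\int dE\left[\|\psi_E^\perp\|^2+\frac{(\re D)^2}{|D|^2}\|\psi_E^\parallel\|^2\right].
\end{equation}
A good gate therefore needs two things at every occupied energy: $\psi_E$ must be parallel to $f_E$, and $D$ must be imaginary.

Both conditions can be met within one family of normalized functions,
\begin{equation}\label{eq:phi}
\varphi_\lambda(\omega)=\frac{\omega^{-3/8}e^{-\omega/2\lambda}}{\sqrt{\Gamma(1/4)\,\lambda^{1/4}}}\quad(\omega>0),
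\end{equation}
with $\varphi_\lambda=0$ for $\omega<0$. Frequencies are measured from this spectral edge. Suppose for now that $u=v=\varphi_\Lambda$, and send in $\xi=\varphi_\sigma$. Then
\begin{align}
\varphi_\sigma(\omega)\varphi_\sigma(E-\omega)&=g(E)\,\varphi_\Lambda(\omega)\varphi_\Lambda(E-\omega),\label{eq:match}\\
g(E)&=(\Lambda/\sigma)^{1/4}e^{-(1/\sigma-1/\Lambda)E/2}\notag
\end{align}
for $E>0$, and we set $g=0$ for $E<0$. Thus $\psi_E^\perp=0$ exactly, \emph{however narrow the photons are}. The bandwidth $\sigma$ remains free to control the phase.

The exponent in Eq.~\eqref{eq:phi} is chosen to make that phase $\pi$. The total energy of two photons $\varphi_\lambda$ has density $\rho_\lambda(E)=e^{-E/\lambda}/\sqrt{\pi\lambda E}$. As $E\to0^+$, $\im D=\pi\rho_\Lambda$ diverges while $\re D$ stays bounded, so $D^*/D\to-1$ for every $\chi\ne0$. This is the threshold law that makes slow particles in one dimension impenetrable under any contact interaction. Appendix~\ref{app:one} shows that this idealized response gives
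\begin{equation}\label{eq:ideal}
1-F\le\frac{5\sigma}{2\Lambda}\qquad\text{whenever }\Lambda\le|\chi| .
\end{equation}

No finite network has the response $\varphi_\Lambda$, so we approximate it. For $n\ge1$ set $h=\pi\sqrt{2/n}$ and $z_k=\Lambda e^{kh-i\pi/4}$, and define
\begin{align}
r(\omega)&=\mathcal N\,\im\sum_{k=-n}^n\frac{z_k^{5/8}e^{-z_k/2\Lambda}}{z_k-\omega},\label{eq:r}\\
\Theta(\omega)&=\prod_{k=-n}^n\frac{\omega-z_k^*}{\omega-z_k},
\end{align}
where $\mathcal N>0$ normalizes $r$. The product $r\Theta$ is a rational function that vanishes at infinity and has only double poles, at the $z_k$ in the lower half plane. By Lemma~\ref{lem} in Appendix~\ref{app:S}, it is the response of one atom coupled to $4n+1$ cavities, and the transmission of that network is $\Theta^2$. We put this network on both rails.

\begin{theorem}\label{thm1}
There is an absolute constant $C$ such that the following holds. Let $0<|\chi|\le\infty$, let $\Lambda\le|\chi|$ be finite, and let $0<\sigma\le\Lambda/2$. Consider the single-site gate above, with $M=4n+2$ modes per rail.

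(a) For two identical photons $\xi=\Theta^*\varphi_\sigma$,
\begin{equation}\label{eq:thm1}
1-F\le\epsilon_M:=\frac{5\sigma}{\Lambda}+C\Big(\frac\Lambda\sigma\Big)^{1/6}e^{-\sqrt M/11}.
\end{equation}
The choice $\sigma=\frac12\Lambda e^{-\sqrt M/13}$ gives $\epsilon_M=O(e^{-\sqrt M/13})$.

(b) Finite chains of empty cavities can be added before and after the gate so that its input is $\varphi_\sigma$ and its infidelity is at most $5\epsilon_M$, with nothing discounted except a common delay. For the $\sigma$ chosen in (a), the number of added cavities is polynomial in $1/\epsilon_M$.
\end{theorem}

The proof is in Appendix~\ref{app:one}. The number of sites is optimal, since $S=1$ when $N=0$. In (a), even the total number of atoms and cavities is asymptotically smaller than any power of $1/\epsilon_M$. In (b), the photons leave in the wave packet in which they arrived, so gates can be concatenated.

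\textit{$N$-site gate fidelities.} We now take the photons of Ref.~\cite{BC}, $\xi(\omega)=(2\pi\sigma^2)^{-1/4}e^{-\omega^2/4\sigma^2}$. Rail $a$ has $M\ge N$ resonant modes, built from a cascade with linewidth $\gamma_a=2\sigma\sqrt M$. Rail $b$ has a fixed delay $T=\sqrt{M/2}/\sigma$, followed by a cascade of $N$ resonant atoms with a much larger linewidth $\gamma_b$.

Photon $b$ then crosses all the sites almost instantly, and it picks up an extra sign exactly when photon $a$ is in one of the atoms. This is the Duan--Kimble mechanism~\cite{DuanKimble} with passive loading, as in Ref.~\cite{Johne}. It is also an extreme case of one excitation overtaking another~\cite{Levy}. Our contribution is to determine how few atoms can hold photon $a$ while an equally long photon goes by.

In this regime $S(E)\to1-2P$, where $P$ projects on the span of the $u_j^*$. Hence $\mathcal E\to1-\Tr P\varrho$, where $\varrho$ is the state of photon $a$ averaged over the arrival time of photon $b$. For Gaussian photons, $\varrho$ has the geometric spectrum $(1-q)q^k$ with
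\begin{equation}
q=3-2\sqrt2\approx0.172 .
\end{equation}
We choose the linear couplings so that the atoms hold its leading eigenmodes. Appendix~\ref{app:N} proves the following.

\begin{theorem}\label{thm2}
There is an absolute constant $C$ such that, for all $M\ge N\ge1$, a gate of this form with $N$ sites and $M-N$ cavities achieves
\begin{equation}\label{eq:thm2}
1-F\le q^N+5.1\,e^{-M/2}+C\Big(\frac{N^2M^{3/2}\sigma}{\gamma_b}+\frac{\gamma_b}{|\chi|}\Big)
\end{equation}
for identical Gaussian photons. If $M=N$, the term $q^N$ can be dropped and rail $a$ can be a plain cascade of atoms.
\end{theorem}

Take $\chi=\infty$, as in Ref.~\cite{BC}, and $\gamma_b$ large. Then three sites and 11 cavities give $F>99\%$, and four sites and 18 cavities give $F>99.9\%$. The case $M=N$ is the Brod--Combes chain itself, changed only by a delay and by unequal linewidths on the two rails. Its infidelity is below $2.4\times10^{-4}$ for $N=20$ and below $10^{-10}$ for $N=50$. The corresponding values in Ref.~\cite{BC} are $4\times10^{-3}$ and an extrapolated $10^{-3}$.

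\textit{Discussion.} Neither translation invariance nor a growing number of nonlinear sites is necessary for an arbitrarily accurate passive CPHASE gate. This is consistent with Ref.~\cite{Xu}, because our single-site $S$ is far from $-1$ as an operator. It is close to $-1$ on the one two-photon state that the encoding uses.

Theorem~\ref{thm1} also applies to a single two-level emitter, the setting of Ref.~\cite{Tian}. For two photons in one rail, such an emitter is a linear mode with an infinite energy penalty on double occupation. The S-matrix is then Eq.~\eqref{eq:S} with $u=v$ and $\chi=\infty$, restricted to symmetric states. One emitter and static cavities therefore give a nonlinear sign gate of arbitrarily high fidelity.

These are results of principle for lossless networks, and they save components at the expense of time and bandwidth. In Theorem~\ref{thm1} the linewidths span a range polynomial in $1/\epsilon$. The intensity of $\varphi_\sigma$ decays only as $|t|^{-5/4}$, so a window that holds all but $\epsilon$ of the photon has length of order $\epsilon^{-4}/\sigma$. We have not optimized the constants in Eq.~\eqref{eq:thm1}, and we claim no practical advantage over Ref.~\cite{Tian} at the $1\%$ level. In Theorem~\ref{thm2} the pulses have Gaussian tails, but our bound asks for $\gamma_b/\sigma\sim1/\epsilon$ up to logarithms, whereas the fits of Ref.~\cite{BC} give $\gamma/\sigma\sim\epsilon^{-1/2}$. The best trade-off in the presence of loss remains open, as does the question of whether a bounded number of sites suffices for Gaussian photons.

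\onecolumngrid
\appendix

\section{S-matrices}\label{app:S}

\subsubsection{One photon}

With at most one excitation per rail, atoms and cavities obey the same linear equations. For Eq.~\eqref{eq:LH} the amplitudes satisfy
\[
i\dot c=Kc+\ell\,\xi_{\rm in}(t),\qquad \xi_{\rm out}=\xi_{\rm in}-i\ell^\dagger c,\qquad K=\Omega-\tfrac i2\ell\ell^\dagger ,
\]
where $\xi_{\rm in}(t)=(2\pi)^{-1/2}\int\xi(\omega)e^{-i\omega t}d\omega$. Therefore
\[
u_j(\omega)=(2\pi)^{-1/2}[(\omega-K)^{-1}\ell]_j,\qquad \tau(\omega)=1-i\ell^\dagger(\omega-K)^{-1}\ell .
\]
In all our networks the eigenvalues of $K$ lie in the open lower half plane, so there are no bound states. Every one-excitation state can then be labelled by its incoming wave packet. In this representation the Hamiltonian of a rail is multiplication by $\omega$, and the state with mode $j$ excited is the function $u_j^*$. In particular, the responses are orthonormal.

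We use the following standard realization result.

\begin{lemma}\label{lem}
Let $z_1,\dots,z_M$ lie in the open lower half plane, with repetitions allowed. Let $V$ be the space of functions $p(\omega)/\prod_k(\omega-z_k)$, where $p$ is a polynomial of degree less than $M$. Any $N$ orthonormal elements of $V$ are the atomic responses of a network of $N$ atoms and $M-N$ cavities, with $\tau=\prod_k(\omega-z_k^*)/(\omega-z_k)$.
\end{lemma}

\begin{proof}
Put $\gamma_k=-2\im z_k$ and cascade $M$ modes. That is, take $\ell_k=\sqrt{\gamma_k}$ and let $K$ be lower triangular, with $K_{kk}=z_k$ and $K_{jk}=-i\sqrt{\gamma_j\gamma_k}$ for $j>k$. The transmission is as stated, and the responses are
\begin{equation}\label{eq:cascade}
e_k(\omega)=\frac{\sqrt{\gamma_k/2\pi}}{\omega-z_k}\prod_{l<k}\frac{\omega-z_l^*}{\omega-z_l}.
\end{equation}
These are $M$ orthonormal elements of $V$, and hence a basis. The desired functions are thus $\sum_kW_{jk}e_k$, $j\le N$, for some unitary matrix $W$. The network $(W\ell,\,W\Omega W^\dagger)$ has the same transmission and has these functions as its first $N$ responses. Let those $N$ modes be the atoms.
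\end{proof}

\subsubsection{Two photons}

In the same representation, the Hamiltonian with one excitation on each rail is
\[
\omega_a+\omega_b+\chi\sum_j\ket{f_j}\!\bra{f_j},\qquad f_j=u_j^*\otimes v_j^* .
\]
The interaction has rank $N$. The Lippmann--Schwinger equation therefore closes on the span of the $f_j$, where the T-matrix obeys $\mathcal T=\chi+\chi G\mathcal T$. Thus $\mathcal T=D^{-1}$, which gives Eq.~\eqref{eq:S}. Passing from incoming to outgoing labels supplies the factor $\tau_a\otimes\tau_b$.

For $t\ge0$, an excitation of mode $k$ is found in mode $j$ with amplitude $(e^{-iKt})_{jk}$. Taking the Laplace transform of the product of the two rails' amplitudes gives a second expression for $G$:
\begin{equation}\label{eq:GK}
G_{jk}(E)=\bra{j,j}(E-K_a\otimes1-1\otimes K_b)^{-1}\ket{k,k}.
\end{equation}
As a check, one bare atom per rail, with frequency $\Delta$ and linewidth $\gamma$, has $G=(E-2\Delta+i\gamma)^{-1}$. Equation~\eqref{eq:S} then reproduces the single-site S-matrix quoted in Ref.~\cite{BC}, with our $\chi$ equal to twice the $\chi$ in that formula.

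\section{Single-site fidelity bounds}\label{app:one}

We set $\Lambda=1$, so $|\chi^{-1}|\le1$. The letter $C$ denotes absolute constants that may change from line to line.

\subsubsection{Idealized response}

The function $\varphi_\lambda^2$ is a gamma density of shape $1/4$. Its convolution with itself is the gamma density of shape $1/2$, which is $\rho_\lambda$. Write $G_0$ and $D_0$ for $G$ and $D$ when $u=v=\varphi_1$. For $E>0$, substitute $E'=y^2$ and use Dawson's integral, ${\rm P}\!\int e^{-y^2}(k-y)^{-1}dy=2\sqrt\pi\,e^{-k^2}\int_0^ke^{y^2}dy$. This gives
\[
\re G_0=\frac1{\sqrt{\pi E}}\,{\rm P}\!\!\int_{-\infty}^{\infty}\frac{e^{-y^2}\,dy}{\sqrt E-y}=2\int_0^1e^{-E(1-x^2)}dx\in(0,2].
\]
Hence $|\re D_0|\le3$, while $\im D_0=\sqrt{\pi/E}\,e^{-E}$. The ratio $c_0=|\re D_0|/|D_0|$ therefore satisfies
\[
c_0^2\le\min\{1,\,9Ee^{2E}/\pi\}\le5E,
\]
where we use the second entry for $E\le1/4$ and the first otherwise. The mean of $\rho_\sigma$ is $\sigma/2$, so
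\begin{equation}\label{eq:c0}
\int\rho_\sigma c_0^2\,dE\le5\sigma/2 .
\end{equation}
Together with Eqs.~\eqref{eq:split} and \eqref{eq:match}, this proves Eq.~\eqref{eq:ideal}.

\subsubsection{Approximation by a finite network}

We claim that
\begin{equation}\label{eq:delta}
\delta:=\|r-\varphi_1\|\le Ce^{-\pi\sqrt{n/32}} .
\end{equation}
The use of geometrically clustered poles goes back to Newman~\cite{Newman}, and their derivation from a quadrature rule to Stenger~\cite{Stenger}.

Let $\Phi(z)=\Gamma(1/4)^{-1/2}z^{-3/8}e^{-z/2}$. The Cauchy integral of $\Phi$ around the sector $|\arg z|<\pi/4$ equals $\Phi(\omega)$ for $\omega>0$ and vanishes for $\omega<0$. The integrals along the two rays are complex conjugates, so
\[
\varphi_1=\frac1\pi\im\int_{-\infty}^\infty Y(x)\,dx,\qquad Y(x)(\omega)=\frac{z\,\Phi(z)}{z-\omega},\qquad z=e^{x-i\pi/4}.
\]
Regard $Y$ as a function of $x$ with values in $L^2(d\omega)$. It is analytic in the strip $|\im x|\le\pi/8$, where $-3\pi/8\le\arg z\le-\pi/8$. Since $\int|z-\omega|^{-2}d\omega=\pi/|\im z|$, in that strip
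\begin{equation}\label{eq:Y}
\|Y(x)\|\le C|z|^{1/8}e^{-|z|/6}\le Ce^{-|\re x|/8}.
\end{equation}

We use the error bound for the trapezoidal rule (Theorem 5.1 of Ref.~\cite{Trefethen}). Suppose $w$ is analytic for $|\im x|<d$, tends to zero uniformly there as $|x|\to\infty$, and has $\int|w|\le I$ along every horizontal line in the strip. Then $|h\sum_kw(kh)-\int w\,dx|\le2I/(e^{2\pi d/h}-1)$.

Apply this with $d=\pi/8$ to the inner product of $Y$ with an arbitrary unit vector, and bound the terms with $|k|>n$ by Eq.~\eqref{eq:Y}. The result is
\[
\Big\|\varphi_1-\frac h\pi\im\sum_{|k|\le n}Y(kh)\Big\|\le C\big(e^{-\pi^2/4h}+e^{-nh/8}\big).
\]
For $h=\pi\sqrt{2/n}$ both exponents equal $-\pi\sqrt{n/32}$. Normalizing the approximant gives $r$ and at most doubles the distance. This proves Eq.~\eqref{eq:delta}.

\subsubsection{Proof of Theorem \ref{thm1}(a)}

Both $\psi$ and $f=u^*\otimes u^*$ carry the unimodular factor $\Theta^*\otimes\Theta^*$, which cancels in Eq.~\eqref{eq:split}. We may therefore take $\psi=\varphi_\sigma\otimes\varphi_\sigma$ and $f=r\otimes r$. Let $f^0=\varphi_1\otimes\varphi_1$. Then $\|f-f^0\|\le2\delta$, and the Cauchy--Schwarz inequality gives $\int|\rho-\rho_1|\,dE\le4\delta$.

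Consider the first term of Eq.~\eqref{eq:split}. By Eq.~\eqref{eq:match}, $\psi_E=g(E)f^0_E$ with $g^2\le\sigma^{-1/2}$. Since $g(E)f_E$ is parallel to $f_E$,
\begin{equation}\label{eq:leak}
\int\|\psi_E^\perp\|^2dE\le\|g\,(f^0-f)\|^2\le4\delta^2\sigma^{-1/2}.
\end{equation}

For the second term, let $\theta=\arg D$ and $\theta_0=\arg D_0$. We have $|\cos\theta|\le|\cos\theta_0|+|\sin(\theta-\theta_0)|$. Also $|D_0||\sin(\theta-\theta_0)|\le|D-D_0|=|G-G_0|$, and $|D_0|\ge\pi\rho_1$. Hence, for $E>0$,
\begin{equation}\label{eq:cos}
\frac{(\re D)^2}{|D|^2}\le2c_0^2+2m,\qquad m(E):=\min\Big\{1,\frac{|G-G_0|}{\pi\rho_1}\Big\}.
\end{equation}

The function $G-G_0$ is the boundary value of the Cauchy transform of $\rho-\rho_1$. Kolmogorov's weak-type inequality~\cite{Stein} states that the boundary value of the Cauchy transform of $w\in L^1$ exceeds $\lambda$ in modulus only on a set of measure at most $C\|w\|_1/\lambda$. Thus $|G-G_0|\le\lambda$ outside a set $X$ of measure $|X|\le C\delta/\lambda$.

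Because $\rho_\sigma$ decreases on $E>0$, its weight on $X$ is at most $\int_0^{|X|}\rho_\sigma\,dE\le2\sqrt{|X|/\pi\sigma}$. Outside $X$ we use $\rho_\sigma=g^2\rho_1$ and $\int g^2dE=\sqrt\sigma/(1-\sigma)\le2\sqrt\sigma$. Taking $\lambda=\delta^{1/3}\sigma^{-2/3}$ gives
\begin{equation}\label{eq:m}
\int\rho_\sigma m\,dE\le C\sqrt{\frac{\delta}{\lambda\sigma}}+\lambda\sqrt\sigma\le C\Big(\frac{\delta^2}{\sigma}\Big)^{1/6}.
\end{equation}

Now insert Eqs.~\eqref{eq:c0} and \eqref{eq:leak}--\eqref{eq:m} into Eq.~\eqref{eq:split}, using $\|\psi^\parallel_E\|^2\le\rho_\sigma(E)$. If $\delta^2\le\sigma$, the bound \eqref{eq:leak} is at most $4(\delta^2/\sigma)^{1/6}$, and so
\[
\mathcal E\le5\sigma+C(\delta^2/\sigma)^{1/6}.
\]
If $\delta^2>\sigma$, the same inequality follows from $\mathcal E\le1$. Finally, Eq.~\eqref{eq:delta} and $M=4n+2$ give $\delta^{1/3}\le Ce^{-\pi\sqrt M/(24\sqrt2)}\le Ce^{-\sqrt M/11}$. Hence $\mathcal E\le\epsilon_M$. The stated choice of $\sigma$ works because $\frac1{11}-\frac1{78}>\frac1{13}$. \qed

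\subsubsection{Proof of Theorem \ref{thm1}(b)}

We first build a chain of cavities that inverts $\Theta$ up to a delay. An empty cavity with pole $z=\Delta-i\kappa$ has transmission $b_z=(\omega-z^*)/(\omega-z)$. For $T_0>0$ and real $\omega$, Euler's product for the sine gives
\begin{equation}\label{eq:comb}
\lim_{J\to\infty}\prod_{|l|\le J}b_{z+2\pi l/T_0}(\omega)=\frac{\sin[T_0(\omega-z^*)/2]}{\sin[T_0(\omega-z)/2]}=-e^{iT_0(\omega-\Delta)}+O(e^{-\kappa T_0}),
\end{equation}
where the last error is uniform in $\omega$. Omitting the cavity with $l=0$ multiplies this by $b_z^*$.

Cascade one such comb, with $l=0$ omitted, for each $z_k$, and remove the constant phase with a phase shifter. Call the resulting transmission $Q$. By dominated convergence,
\[
\mu:=\|(Q-e^{i\omega T_0}\Theta^*)\varphi_\sigma\|
\]
tends to zero if we let $J\to\infty$ and then $T_0\to\infty$. Fix finite values for which $\mu\le\sqrt{\epsilon_M}/20$.

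Place $Q$ before and after the gate on each rail. A single photon $\varphi_\sigma$ becomes $Q^2\Theta^2\varphi_\sigma$, which is within $2\mu$ of $e^{2i\omega T_0}\varphi_\sigma$. For two photons, the filters contribute at most $4\mu$. The gate contributes $\|S\psi+\psi\|\le2\sqrt{\epsilon_M}$, because a common delay commutes with $S$.

The errors of the four basis states lie in orthogonal photon-number sectors. Every encoded state therefore ends within $4\mu+2\sqrt{\epsilon_M}\le2.2\sqrt{\epsilon_M}$ of the ideal output delayed by $2T_0$. Unit vectors at distance $d$ have fidelity at least $1-d^2$, so the infidelity is at most $5\epsilon_M$.

It remains to count the cavities. Put $w=T_0(\omega-z)/2\pi$. The factors $\pm l$ in Eq.~\eqref{eq:comb} combine to $(l^2-w^{*2})/(l^2-w^2)$, so truncating at $J\ge2|w|$ costs $O(|w|^2/J)$. For a target accuracy $\mu$, only frequencies $0<\omega\le C\log(2/\mu)$ matter. All $|z_k|$ and $|\im z_k|^{-1}$ are at most $e^{O(\sqrt M)}$, and so is $1/\mu$ for the $\sigma$ chosen in (a). Hence $T_0$ and $J$ of size $e^{O(\sqrt M)}$ suffice, which is polynomial in $1/\epsilon_M$. \qed

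\section{$N$-site fidelity bound}\label{app:N}

We set $\sigma=1$. Rail $a$ is given by Lemma~\ref{lem}, with all $M$ poles at $-i\sqrt M$ and with responses $u_1,\dots,u_N$ chosen below. We absorb the delay $T=\sqrt{M/2}$ into the input, so $\psi_E(\omega)=\xi(\omega)\xi(E-\omega)e^{i(E-\omega)T}$. Sites are numbered in the order in which photon $b$ meets them. Their order on rail $a$ plays no role, so counter-propagation is included.

\subsubsection{Reduction to a projector}

Let $\kappa=\gamma_b/2$ and let $Z$ be the $N\times N$ lower shift matrix. Then $K_b=-i\kappa R$ with $R=(1+Z)(1-Z)^{-1}$. The inverse $R^{-1}=1-2Z+2Z^2-\cdots$ has unit diagonal and norm at most $2N$. The matrix $K_a$ is unitarily equivalent to a cascade of the same form, so $\|K_a\|\le M\gamma_a$. Define
\[
\beta(E)=N^2\,\frac{|E|+M\gamma_a}{\gamma_b}+\frac{\gamma_b}{|\chi|}.
\]
When $\beta$ is below a small absolute constant, a Neumann series in Eq.~\eqref{eq:GK} gives
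\[
i\kappa\,G_{jk}=\bra{j,j}\Big[1\otimes R+\frac{(E-K_a)\otimes1}{i\kappa}\Big]^{-1}\ket{k,k}=\delta_{jk}+O(\beta),
\]
where the error is bounded in operator norm. Thus $D^{-1}=-i\kappa[1+O(\beta)]$, and Eq.~\eqref{eq:S} becomes
\[
\braket{\psi_E|S(E)|\psi_E}=\|\psi_E\|^2-2\alpha^\dagger[1+O(\beta)]\alpha,\qquad \alpha_j=\sqrt{\pi\kappa}\,\braket{f_{j,E}|\psi_E}.
\]

By Eq.~\eqref{eq:cascade}, $\pi\kappa|v_j(0)|^2=1$ and $|v_j(x)/v_j(0)-1|\le2N|x|/\kappa$. For our Gaussian input, $\|(E-\omega)\psi_E\|\le(|E|+1)\|\psi_E\|$. So, apart from a phase in each component, $\alpha$ is within $O(\beta)\|\psi_E\|$ of the vector with entries $\braket{u_j^*|\psi_E}$. Therefore
\[
\braket{\psi_E|S(E)|\psi_E}=\braket{\psi_E|1-2P|\psi_E}+O(\beta)\|\psi_E\|^2 .
\]
This also holds when $\beta$ is not small, because $S(E)$ and $1-2P$ are unitary. Integrating over $E$, whose variance is 2, gives
\begin{equation}\label{eq:red}
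\mathcal E=1-\Tr P\varrho+O\Big(\frac{N^2M^{3/2}}{\gamma_b}+\frac{\gamma_b}{|\chi|}\Big),\qquad \varrho=\int dE\,\ket{\psi_E}\!\bra{\psi_E}.
\end{equation}

\subsubsection{Choice of the atomic modes}

A Gaussian integral gives
\begin{equation}\label{eq:varrho}
\varrho(\omega,\omega')=\xi(\omega)\xi(\omega')\,e^{-i(\omega-\omega')T-(\omega-\omega')^2/8}.
\end{equation}
The phase does not affect the spectrum, and the rest is proportional to $\exp[-\frac38(\omega^2+\omega'^2)+\frac14\omega\omega']$. Mehler's formula for the Hermite functions $\phi_k$ reads
\[
\sum_{k\ge0}q^k\phi_k(x)\phi_k(y)\propto\exp\Big[-\frac{(1+q^2)(x^2+y^2)-4qxy}{2(1-q^2)}\Big].
\]
The two kernels agree, after rescaling the variables, when $4q/(1+q^2)=2/3$, that is, when $q=3-2\sqrt2$. Since $\Tr\varrho=1$, the eigenvalues of $\varrho$ are $(1-q)q^k$ for $k\ge0$.

Let $\Pi$ project on the span of $e_1^*,\dots,e_M^*$, and let $\eta=1-\Tr\Pi\varrho$. Choose the $u_j^*$ to be the $N$ leading eigenvectors of $\Pi\varrho\Pi$ in that span, as Lemma~\ref{lem} allows. By the min-max principle, each eigenvalue of $\Pi\varrho\Pi$ is at most the corresponding eigenvalue of $\varrho$. The discarded eigenvalues thus sum to at most $q^N$, and
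\begin{equation}\label{eq:pca}
1-\Tr P\varrho\le q^N+\eta .
\end{equation}
If $M=N$, we can instead let the atoms be the cascade modes themselves. Then $P=\Pi$, and the left side equals $\eta$.

\subsubsection{Probability that photon $a$ is outside the network}

By Eq.~\eqref{eq:varrho}, $\varrho$ is the mixture of the states $e^{-i\omega s}\xi$, where $s$ is normally distributed with mean $T$ and variance $1/4$. Hence $\eta$ is the probability that a lone photon $a$ has not yet entered the network, or has already left it, at the random time $s$:
\[
\eta=\Big\langle\int_s^\infty|\xi_{\rm in}(t)|^2dt\Big\rangle+\Big\langle\int_{-\infty}^s|\xi_{\rm out}(t)|^2dt\Big\rangle .
\]
The density $|\xi_{\rm in}|^2$ is normal with mean $0$ and variance $1/4$. The first term is therefore at most $\frac12e^{-T^2}=\frac12e^{-M/2}$.

In the second term, bound the indicator of $t<s$ by $e^{2y(s-t)}$ with $y>0$. The function $\tau\xi$ is analytic in the upper half plane, so $e^{-yt}\xi_{\rm out}(t)$ has Fourier transform $(\tau\xi)(\omega+iy)$. We also have $\langle e^{2ys}\rangle=e^{2yT+y^2/2}$ and $|\xi(\omega+iy)|^2=e^{y^2/2}|\xi(\omega)|^2$. By Plancherel's theorem, the second term is at most
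\[
e^{2yT+y^2}\int|\tau(\omega+iy)|^2\,\frac{e^{-\omega^2/2}}{\sqrt{2\pi}}\,d\omega .
\]
Take $y=0.4\sqrt M$. Then $|\tau(\omega+iy)|^2=e^{-MU(\omega^2/M)}$, where $U(x)=\ln[(x+1.96)/(x+0.36)]$. This function is convex for $x\ge0$, so it lies above its tangent at $x=0.84$:
\[
U(x)\ge\ln\tfrac73+\tfrac25-\tfrac{10}{21}x .
\]
The Gaussian average of $e^{10\omega^2/21}$ is $\sqrt{21}$. The second term is thus at most
\[
\sqrt{21}\,\exp\Big[M\Big(\tfrac{0.8}{\sqrt2}+0.16-\ln\tfrac73-\tfrac25\Big)\Big]\le\sqrt{21}\,e^{-0.52M}.
\]
Adding the two terms gives $\eta\le5.1\,e^{-M/2}$. With Eqs.~\eqref{eq:err}, \eqref{eq:red} and \eqref{eq:pca}, this proves Theorem~\ref{thm2}. \qed

\end{document}
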